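\documentclass[12pt]{amsart}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of slow escape]{A short proof of slow escape for quasiregular mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Nicks says that every quasiregular map of $\R^d$ of transcendental type has orbits in its Julia set that tend to infinity as slowly as we please. We give a short proof, in which one construction serves for all such maps. The analytic step is to show that the forward images of a large ball cover $\R^d$. The slow orbit is then obtained from Rickman's Picard theorem and compactness.
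\end{abstract}
\maketitle

\section{Introduction}

The points whose orbits under a transcendental entire function $f$ tend to infinity form its \emph{escaping set}. Eremenko \cite{E} began the systematic study of this set and showed that it always contains points of the Julia set. Much is now known about the possible speeds of escape; see the survey \cite[\S5]{BR}. In particular, Rippon and Stallard \cite{RS} discovered that escape within the Julia set can be slower than any rate prescribed in advance, and Waterman \cite{Wat} found such orbits inside certain tracts.

The same questions make sense for a quasiregular map $f\colon\R^d\to\R^d$, where $d\ge2$, that is of \emph{transcendental type}, meaning that infinity is an essential singularity. Escaping points of such maps were first constructed in \cite{BFLM}. As in \cite{B13,BN}, a point belongs to the \emph{Julia set} $J(f)$ if, for each of its neighbourhoods $U$, the set $\R^d\setminus\bigcup_{n\ge1}f^n(U)$ is of conformal capacity zero. Our purpose is to give a simpler proof of the following theorem of Nicks \cite[Theorem~1]{N}.

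\begin{thm}\label{thm1}
Suppose that $f\colon\R^d\to\R^d$ is quasiregular of transcendental type and that $(a_n)$ is a sequence of positive numbers tending to infinity. Then some $\zeta\in J(f)$ satisfies $|f^n(\zeta)|\to\infty$ and $|f^n(\zeta)|\le a_n$ for all sufficiently large $n$.
\end{thm}

We deduce this from a statement that makes no mention of rates of escape. Throughout, $B(x,r)$ is the open ball with centre $x$ and radius $r$, and $B(r)=B(0,r)$.

\begin{thm}\label{thm2}
If $f\colon\R^d\to\R^d$ is quasiregular of transcendental type, then there is $R>0$ such that
\[ \bigcup_{n\ge0}f^n(B(R))=\R^d. \]
\end{thm}

The proof of Theorem~\ref{thm1} in \cite{N} depends on whether or not $f$ has the `pits effect' of \cite{BN}, and Warren \cite{War} makes the same distinction when extending the result to maps with finitely many poles. Each of the two cases needs one family of sets in which an orbit can wait, a second family through which it can advance, and a way of passing between them. In one case a further argument involving capacity is needed to show that the sets meet $J(f)$. Here a single inclusion,
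\[ f(U_m\setminus U_k)\supset U_{m+1}\setminus U_k, \qquad\text{where } U_m=\bigcup_{j=0}^m f^j(B(R)), \]
allows both waiting and advancing, and the sets $U_m\setminus U_k$ meet $J(f)$ for large $m$ simply because $J(f)$ is unbounded.

The statement of Theorem~\ref{thm2} can be pieced together from \cite[Theorem~1.8]{BN} and the proof of \cite[Lemma~3.4]{N}, which deal with maps without and with the pits effect respectively. We use neither, and instead prove it directly in Section~\ref{sect:thm2} from one estimate on spheres centred at a point of maximum modulus.

Several of our ingredients come from earlier work. Holding up an orbit in a chain of sets, each covering the next, is the method of \cite{RS}. Miniowitz's theorem is applied to rescalings of $f$ in \cite{BDF,BFLM,N}, and Harnack's inequality is used to bound $|f|$ from below in \cite{BN,RS}.

\begin{remarks}
\mbox{}
\begin{itemize}[leftmargin=*]
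\item Our proof works with $J(f)$ replaced by any closed infinite set $X$ such that $f^{-1}(X)\subset X$. Like \cite{N}, we quote from \cite{BN} the fact that $J(f)$ is infinite. The proof of that fact does involve the pits effect, but it serves here only to place $\zeta$ in $J(f)$. The choice $X=\R^d$ gives slowly escaping points without it.
\item For a transcendental entire function, Theorem~\ref{thm2} is immediate from Montel's theorem, on taking a disc that meets $J(f)$ and contains the Picard exceptional value, if there is one. Thus Section~\ref{sect:thm1} on its own proves the entire case of \cite[Theorem~1]{RS}.
\end{itemize}
\end{remarks}

\section{Preliminary results}

This section lists the standard results on which we rely; a general reference is \cite{Rbook}. Given $K\ge1$ and a domain $G\subset\R^d$, a continuous map $g\colon G\to\R^d$ in the Sobolev space $W^1_{d,\mathrm{loc}}(G)$ is \emph{$K$-quasiregular} if
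\[ K^{-1}\max_{|v|=1}|Dg(x)v|^d\le\det Dg(x)\le K\min_{|v|=1}|Dg(x)v|^d \]
almost everywhere, and \emph{quasiregular} if this holds for some $K$. The rescalings $g(w+rx)/t$, where $r,t>0$, are then also $K$-quasiregular. A non-constant quasiregular map is open and discrete, and so obeys the maximum principle.

The first lemma contains the quasiregular forms of the theorems of Picard and Montel. Part (i) is due to Rickman \cite{R80} and part (ii) to Miniowitz \cite[Theorem~5]{M}.

\begin{lem}\label{lem:PM}
There is an integer $q=q(d,K)\ge2$ for which the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $f\colon\R^d\to\R^d$ is $K$-quasiregular of transcendental type, then the set $\E(f)$ of points with only finitely many preimages has fewer than $q$ elements.
\item Let $\sigma>0$ and let $\mathcal F$ be a family of $K$-quasiregular maps on a domain. Suppose that each member of $\mathcal F$ omits $q+1$ points of $\R^d\cup\{\infty\}$, which may depend on the map, whose mutual chordal distances are at least $\sigma$. Then $\mathcal F$ is normal, and hence equicontinuous with respect to the chordal metric.
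\end{enumerate}
\end{lem}

By discreteness, $f^{-1}(y)$ is unbounded whenever $y\notin\E(f)$. Next comes Harnack's inequality; see \cite[Corollary~VI.2.8 and Theorem~VI.7.4]{Rbook}.

\begin{lem}\label{lem:Harnack}
There is $H=H(d,K)\ge1$ such that, if $g$ is $K$-quasiregular and $|g|>1$ on $B(w,2\delta)$, then $\log|g(x)|\le H\log|g(w)|$ for all $x\in B(w,\delta)$.
\end{lem}

For the rest of the paper we fix a $K$-quasiregular map $f\colon\R^d\to\R^d$ of transcendental type. Its maximum modulus $M(r)=\max_{|x|=r}|f(x)|$ is continuous and increasing, and grows as follows.

\begin{lem}[{\cite[Lemmas 3.3 and 3.4]{B06}}]\label{lem:growth}
Both $M(2r)/M(r)$ and $\log M(r)/\log r$ tend to infinity as $r\to\infty$.
\end{lem}

Finally, we call a set $X\subset\R^d$ \emph{backward invariant} if $f^{-1}(X)\subset X$. The first two assertions below are immediate from the definition of $J(f)$ and the openness of $f$, and the third is \cite[Theorem~1.1]{BN}.

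\begin{lem}\label{lem:Julia}
The set $J(f)$ is closed, backward invariant and infinite.
\end{lem}

\section{Proof of Theorem~\ref{thm1}}\label{sect:thm1}

\subsection{A covering lemma}

In this section we assume Theorem~\ref{thm2}. Take $R$ as in that theorem, enlarged if necessary so that $\E(f)\subset B(R)$, and put
\[ U_m=\bigcup_{j=0}^m f^j(B(R)), \qquad m\ge0. \]
These sets are bounded and open and they increase to $\R^d$, so every compact set lies in one of them. They also satisfy
\begin{equation}\label{eq:U}
U_{m+1}=U_0\cup f(U_m).
\end{equation}
In the next proof we split the set to be covered into two parts, as is done in \cite[Lemma~3.4]{N}. There the inner part is covered by the image of a pit, whereas we cover it by compactness.

\begin{lem}\label{lem:cover}
Let $k\ge0$. Then, for all sufficiently large $m$,
\begin{equation}\label{eq:cover}
f(U_m\setminus U_k)\supset U_{m+1}\setminus U_k.
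\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:U}, every point of $U_{m+1}\setminus U_{k+1}$ has a preimage in $U_m$ but none in $U_k$. It therefore suffices to cover the compact set $L=\overline{U_{k+1}}\setminus U_k$. Since $L$ does not meet $\E(f)$, each of its points has a preimage outside the bounded set $\overline{U_k}$. Hence $L$ lies in the union over $m$ of the sets $f(U_m\setminus\overline{U_k})$. These are open and increase with $m$, so they contain $L$ for all large $m$.
\end{proof}

\subsection{Holding up an orbit}

Let $X$ be closed, backward invariant and infinite; by Lemma~\ref{lem:Julia} we may take $X=J(f)$. Then $X$ contains a point outside $\E(f)$ together with all its preimages, so $X$ is unbounded. Using Lemma~\ref{lem:cover}, we can thus choose positive integers $p_0<p_1<\cdots$ such that, whenever $m\ge p_k$, the inclusion \eqref{eq:cover} holds and $U_m\setminus U_k$ meets $X$.

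We now let $m$ grow only when the sequence $(a_n)$ permits. Put $m_0=p_0$ and, for $n\ge1$,
\[ m_n=\begin{cases} m_{n-1}+1, &\text{if } U_{m_{n-1}+1}\subset B(a_j)\text{ for all } j\ge n;\\ m_{n-1}, &\text{otherwise.}\end{cases} \]
Then $m_n\to\infty$, because $a_j\to\infty$, and $U_{m_n}\subset B(a_n)$ as soon as $m_n>m_0$. Let $k_n$ be the largest $k$ with $p_k\le m_n$, so that $(k_n)$ is non-decreasing and tends to infinity. The sets
\[ E_n=X\cap(U_{m_n}\setminus U_{k_n}), \qquad n\ge0, \]
are bounded and non-empty. Since $m_{n+1}\le m_n+1$ and $k_{n+1}\ge k_n$, it follows from \eqref{eq:cover} and the backward invariance of $X$ that $f(E_n)\supset E_{n+1}$. The nested compact sets
\[ \{x\in\R^d: f^j(x)\in\overline{E_j}\text{ for } 0\le j\le n\}, \qquad n\ge0, \]
are therefore non-empty and have a common point $\zeta$. We have $\zeta\in\overline{E_0}\subset X$ and
\[ f^n(\zeta)\in\overline{U_{m_n}}\setminus U_{k_n}\quad\text{for all } n. \]
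Hence $|f^n(\zeta)|\le a_n$ for all large $n$. Moreover $|f^n(\zeta)|\to\infty$, because any given ball lies in $U_{k_n}$ for all large $n$. This proves Theorem~\ref{thm1}. \qed

\section{Proof of Theorem~\ref{thm2}}\label{sect:thm2}

The points missed by all forward images of a large ball form a backward invariant set. We shall show by induction that this set is sparse at every large scale, so that there are many spherical shells on which $f$ omits it. Unless the set is empty, this forces $|f|$ to be large on the middle spheres of these shells, and then $f$ maps every large ball $B(s)$ over $B(2s)$.

Let $q$ be as in Lemma~\ref{lem:PM} and fix $\eps=1/(3q)$.

\begin{defn}
Let $\eta,r>0$. A set $X\subset\R^d$ is \emph{$\eta$-spread at scale $r$} if $X\cap B(5r)$ contains $q$ points whose mutual distances are at least $\eta r$.
\end{defn}

\subsection{An estimate on spheres}

The following is a version of Schottky's theorem. Such estimates for quasiregular maps go back to Rickman \cite{R84}, and a planar one appears as \cite[Lemma~2]{RS}. We include a proof of the form that we need.

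\begin{lem}\label{lem:Schottky}
For each $\eta>0$ there is $C(\eta)\ge1$, depending only on $\eta$, $d$ and $K$, with the following property. Let $S$ be a sphere of radius at most $3$, and let $g$ be a $K$-quasiregular map on the $\eps$-neighbourhood of $S$ that omits a set which is $\eta$-spread at scale $1$. Then
\[ \max_S|g|\le\Bigl(\max\bigl\{2,\min_S|g|\bigr\}\Bigr)^{C(\eta)}. \]
\end{lem}

\begin{proof}
Consider all $K$-quasiregular maps $h\colon B(\eps)\to\R^d$ that omit some set which is $\eta$-spread at scale $1$. They also omit $\infty$, so they form an equicontinuous family by Lemma~\ref{lem:PM}(ii). Hence there is $\delta\in(0,\eps/2)$, depending only on $\eta$, $d$ and $K$, such that each of them satisfies $|h|<2$ throughout $B(2\delta)$ or $|h|>1$ throughout $B(2\delta)$.

Apply this to $h(x)=g(w+x)$, where $w\in S$, and put $u=\log\max\{2,|g|\}$. We obtain
\[ u(x)\le Hu(w)\quad\text{for } x\in B(w,\delta), \]
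since in the first case $u$ is constant on this ball and in the second Lemma~\ref{lem:Harnack} applies. As $3\pi<10$, any two points of $S$ can be joined within $S$ by $N=\lceil10/\delta\rceil$ steps of length less than $\delta$. Thus $\max_S u\le H^N\min_S u$, and we may take $C(\eta)=H^N$.
\end{proof}

We apply this on a sphere centred at a point of maximum modulus. The advantage of this centre is that many well-separated concentric spheres all pass through $B(r)$ and all carry values of $|f|$ as large as $M(2r)$.

\begin{lem}\label{lem:sphere}
Let $X$ be a backward invariant set that is not $\eps$-spread at scale $r$, but is $\eta$-spread at scale $t$. Then there is an open ball $D$, with $0\in D\subset B(5r)$, such that $\mu=\min_{\partial D}|f|$ satisfies
\begin{equation}\label{eq:mu}
\mu\le M(r)\quad\text{and}\quad M(2r)\le t\bigl(\max\{2,\mu/t\}\bigr)^{C(\eta)}.
\end{equation}
\end{lem}

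\begin{proof}
Choose $z$ with $|z|=2r$ and $|f(z)|=M(2r)$. For $j=1,\ldots,q$, let $\rho_j=2r+(3j-1)\eps r$ and
\[ T_j=\{x\in\R^d:\rho_j-\eps r<|x-z|<\rho_j+\eps r\}. \]
These $q$ shells lie in $B(z,3r)\subset B(5r)$ and are at distance at least $\eps r$ from one another. As $X$ is not $\eps$-spread at scale $r$, some $T_j$ is disjoint from $X$. By backward invariance, $f$ omits $X$ on this $T_j$.

Let $D=B(z,\rho_j)$. Since $2r<\rho_j<3r$, we have $0\in D\subset B(5r)$, and $\partial D$ contains a point of modulus $\rho_j-2r<r$. The maximum principle now gives both $\mu\le M(r)$ and $\max_{\partial D}|f|\ge|f(z)|=M(2r)$. The second inequality in \eqref{eq:mu} follows from Lemma~\ref{lem:Schottky}, applied to $g(x)=f(rx)/t$ and $S=r^{-1}\partial D$.
\end{proof}

\subsection{The forward images of a large ball}

We can now prove Theorem~\ref{thm2} by two applications of Lemma~\ref{lem:sphere}. By Lemma~\ref{lem:growth}, there is $r_0>0$ such that $\E(f)\subset B(r_0)$ and
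\begin{equation}\label{eq:r0}
M(r)\ge2r\quad\text{and}\quad M(2r)>2^{C(\eps)}M(r)\qquad\text{for } r\ge r_0.
\end{equation}
Define $r_{n+1}=M(r_n)$, so that $r_n$ increases to infinity, and consider the backward invariant set
\[ X=\R^d\setminus\bigcup_{n\ge0}f^n(B(5r_1)). \]

We claim that $X$ is not $\eps$-spread at any scale $r\ge r_0$. This is clear for $r\in[r_0,r_1]$, since then $X\cap B(5r)$ is empty. If it holds at a scale $r\ge r_0$, then it holds at scale $M(r)$. For otherwise Lemma~\ref{lem:sphere}, with $\eta=\eps$ and $t=M(r)$, would give $M(2r)\le2^{C(\eps)}M(r)$, contrary to \eqref{eq:r0}. As $M$ maps $[r_{n-1},r_n]$ onto $[r_n,r_{n+1}]$, the claim follows by induction.

If $X$ is empty, then the theorem holds with $R=5r_1$. If not, then $X$ is infinite, being backward invariant and disjoint from $\E(f)$. By selecting any $q$ of its points, we can then fix $\eta$ and $t$ such that $X$ is $\eta$-spread at scale $t$. In view of the claim, Lemma~\ref{lem:sphere} applies with these fixed $\eta$ and $t$ for every $r\ge r_0$. Since $M(2r)$ grows faster than any power of $r$, by Lemma~\ref{lem:growth}, we see from \eqref{eq:mu} that, for all large $r$, the ball $D$ of Lemma~\ref{lem:sphere} satisfies
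\[ \min_{\partial D}|f|>10r>|f(0)|. \]
Therefore $f(D)\cap B(10r)=f(\overline D)\cap B(10r)$ is non-empty, open and relatively closed in $B(10r)$, and so
\[ f(B(5r))\supset f(D)\supset B(10r). \]
Thus there is $R>0$ such that $f(B(s))\supset B(2s)$ for all $s\ge R$. It follows that $f^n(B(R))\supset B(2^nR)$ for every $n$, which proves Theorem~\ref{thm2}. \qed

\end{document}
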